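\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bsig{{\boldsymbol\sigma}}
\newcommand\bi{\mathbf i}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\tS{\widetilde S}
\newcommand\rr{\mathsf r}
\newcommand\RR{\mathcal R}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Rank{Rank}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\im{im}

\begin{document}

\title{Carter--Payne Homomorphisms for Skew Cores}
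\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct graded homomorphisms between Specht modules of quiver Hecke algebras of type A whose multipartitions differ by moving a connected skew shape bounded by two $e$-cores, and we compute their degrees. The $e$-small case proves a conjecture of Forsberg Conde. We also show that an arbitrary skew shape can be moved between different components, and we give a Carter--Payne divisibility condition for skew shapes that is valid for every $e$ in every positive characteristic. The maps are obtained from R-matrices.
\end{abstract}

\maketitle

\section{Introduction}

We study when moving a set of nodes in a multipartition produces a homomorphism between the corresponding Specht modules. The model for such results is the following theorem of Carter and Payne, which extends work of Carter and Lusztig~\cite{CL}. Our Specht modules are those of~\cite{KMR}, which are dual to those of James~\cite{James}.

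\begin{thm}[\cite{CP}]\label{T:CP}
Let $\Bbbk$ be a field of characteristic $p>0$. Let the partition $\mu$ be obtained from $\lambda$ by moving the last $d$ nodes of row $j$ to the end of an earlier row $i$. If some power of $p$ larger than $d$ divides $\lambda_i-\lambda_j+j-i+d$, then $\Hom_{\Bbbk\mathfrak S_n}(S^\lambda,S^\mu)\ne0$.
\end{thm}

Fayers and Martin~\cite{FM} extended this theorem within the symmetric groups, and Lyle and Mathas~\cite{LM10} studied its $q$-analogue. By the isomorphism of Brundan and Kleshchev~\cite{BK}, symmetric group algebras and integral cyclotomic Hecke algebras are cyclotomic quiver Hecke algebras, depending on a quantum characteristic $e$. In that setting Lyle and Mathas~\cite{LM14} constructed homomorphisms of positive degree by moving a row of fewer than $e$ nodes. Witty~\cite{Witty} moved a skew shape between the two components of a bipartition when $e=\infty$.

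The work closest to ours is that of Forsberg Conde~\cite{FC}. He showed that one can move any partition-shaped set of nodes which is \emph{$e$-small}, meaning that some residue does not occur in it. He conjectured the same for connected $e$-small skew shapes \cite[Conjecture 6.11]{FC}, and announced the case of skew hooks and the case $e=\infty$. We prove this conjecture, and show that smallness can be replaced by a much weaker condition.

To state the results, fix $e\in\Z_{\ge2}\cup\{\infty\}$ and a multicharge $\kappa\in\Z^\ell$. The node $(r,c,m)$ has \emph{content} $c-r+\kappa_m$, and its residue is its content modulo $e$. We call $(\blam,\bmu)$ a \emph{Carter--Payne pair} if there is a multipartition $\bsig$, properly contained in both, with the following properties.
\begin{itemize}
\item The set $\lambda^*=\blam\setminus\bsig$ lies in one component $m_1$, and $\mu^*=\bmu\setminus\bsig$ lies in one component $m_0$.
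\item A residue-preserving translation takes $\lambda^*$ to $\mu^*$.
\item Either $m_0<m_1$, or $m_0=m_1$ and the translation increases contents by an integer $D>0$.
\end{itemize}
The \emph{shape} of the pair is $\xi=\lambda^*$. A \emph{skew $e$-core} is a connected skew shape which is a translate of $\alpha/\beta$ for some $e$-cores $\beta\subset\alpha$. Every connected $e$-small skew shape is a skew $e$-core, and so is every non-empty $e$-core.

\begin{thm}\label{T:Intro}
Let $(\blam,\bmu)$ be a Carter--Payne pair whose shape is a skew $e$-core. Then there is a homogeneous homomorphism $S^\blam\to S^\bmu$ of positive degree, defined over $\Z$ and non-zero over every field.
\end{thm}

The degree is computed in Theorem~\ref{T:Main}. For fixed finite $e$ there are finitely many connected $e$-small shapes, but infinitely many skew $e$-cores. For example, when $e=2$ the only connected $e$-small shape is a single node, whereas Theorem~\ref{T:Intro} moves every staircase. If we do not ask for the degree, still more shapes can be moved.

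\begin{thm}\label{T:Any}
Let $(\blam,\bmu)$ be a Carter--Payne pair of shape $\xi$, and work over a field of characteristic $p\ge0$. Then $\Hom(S^\blam,S^\bmu)\neq0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $m_0<m_1$, with no condition on $\xi$.
\item[(b)] $m_0=m_1$, $p>0$, and for some $s\ge0$ the integer $ep^s$ divides $D$ and $\xi$ is a skew $ep^s$-core.
\end{enumerate}
\end{thm}

Part (a) extends Witty's existence result to all levels and all $e$. Part (b) contains Theorem~\ref{T:CP}, and applies in particular to every connected skew shape with fewer than $ep^s$ diagonals. It cannot be improved for rows: for the symmetric group, $\Hom(S^{(a,d)},S^{(a+d)})\neq0$ only if $D=a+1$ is divisible by a power of $p$ larger than $d$ \cite[Theorem 24.4]{James}. For $e$-small partition shapes, \cite{FC} also shows that the generator is sent to a single standard basis vector. We do not extend that additional statement.

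Our method differs from the diagrammatic one of \cite{LM14,FC}. We deform the algebra, let the moving shape slide with a spectral parameter $z$, and consider the R-matrix of Kang, Kashiwara and Kim~\cite{KKK} that exchanges it with $\bsig$. At one value of $z$ this map factors through the Specht module of $\blam$, and at another through that of $\bmu$. The two values coincide when the deformation parameter is set to zero. The main difficulty is to show that the R-matrix does not vanish there.

Section~\ref{S:Back} fixes notation and recalls the deformed Specht modules. In Section~\ref{S:R} we find the poles of the R-matrix and prove the non-vanishing statement. In Section~\ref{S:Change} we compare quantum characteristics $e$ and $ep$ in characteristic $p$, proving for Specht modules the refinement suggested at the end of \cite[Section 4]{FC}. Section~\ref{S:Extreme} treats a shape moving from the first column of a partition to its first row. Section~\ref{S:Main} deduces the main theorems.

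\section{Background}\label{S:Back}

A given pair involves only finitely many contents, so $e=\infty$ may be replaced by a large integer. From now on $e$ is finite and $I=\Z/e\Z$.

\subsection{Partitions and tableaux}

We identify partitions with their diagrams, and regard a skew shape as a set of nodes together with their contents. We write $\eta\simeq\eta'$ if the two shapes differ by sliding connected components along diagonals. The content sequence of any one standard tableau determines its shape up to $\simeq$. We write $\xi[j]$ for a translate of $\xi$ whose contents are larger by $ej$. A subset of $\xi$ is \emph{initial} if it is closed under moving up and left within $\xi$, and \emph{final} if its complement is initial.

The row-reading and column-reading tableaux of $\blam$ are $\t^\blam$ and $\t_\blam$. They are the greatest and least elements of $\Std(\blam)$ in the dominance order $\trianglerighteq$. For tableaux $\s,\t$ on disjoint shapes, $\s|\t$ is the tableau which runs first through $\s$ and then through $\t$.

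Let $n_c(\eta)$ be the number of nodes of content $c$ in $\eta$, and put
\[
(\eta,\zeta)=\sum_{c\in\Z}\bigl(n_c(\eta)-n_{c+1}(\eta)\bigr)\bigl(n_c(\zeta)-n_{c+1}(\zeta)\bigr),\qquad \Rank\eta=\tfrac12(\eta,\eta).
\]
Thus $(\eta,\zeta)$ is twice the number of pairs in $\eta\times\zeta$ with equal contents, minus the number with adjacent contents. The rank is the generalized Durfee rank of~\cite{NT}, and it is positive on non-empty shapes. For skew shapes $\sigma,\zeta$ define
\[
d(\sigma,\zeta)=\max\{\Rank\eta\mid \eta\text{ is final in }\sigma\text{ and }\eta\simeq\eta'\text{ for some initial }\eta'\subseteq\zeta\},
\]
where $\eta=\varnothing$ is allowed. If $\sigma$ is a partition of charge $\kappa$, define also
\begin{align*}
\chi(\sigma,\zeta)&=\sum_c n_c(\zeta)\bigl(\#\{\text{addable nodes of $\sigma$ of content }c\}-\#\{\text{removable nodes of $\sigma$ of content }c\}\bigr),\\
\omega(\sigma,\zeta)&=\chi(\sigma,\zeta)+2d(\sigma,\zeta).
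\end{align*}
We have the standard identities
\begin{equation}\label{E:chi}
\chi(\sigma,\zeta)=n_\kappa(\zeta)-(\sigma,\zeta),\qquad \Rank\sigma=n_\kappa(\sigma).
\end{equation}
They imply that $\chi(\sigma,\xi)=\Rank\xi$ whenever $\sigma\sqcup\xi$ is a partition.

Tableaux have their usual degrees~\cite{KMR}. In level one, adding a node $N$ to a partition $\tau$ contributes $\sum_{j<0}\chi(\tau,N[j])$. Hence, if $\sigma\sqcup\xi$ is a partition,
\begin{equation}\label{E:deg}
\deg(\s|\t)=\deg\s+\deg^\circ\t+\sum_{j<0}\chi(\sigma,\xi[j])\qquad(\s\in\Std(\sigma),\ \t\in\Std(\xi)),
\end{equation}
where $\deg^\circ\t$ is independent of $\sigma$ and unchanged by translating $\xi$.

Deleting the first row or column of an $e$-core leaves an $e$-core. So we always write a skew $e$-core as $\xi=\alpha/\beta$, where $\alpha,\beta$ are $e$-cores and $\xi$ meets every row and column of $\alpha$. For any connected shape written in this minimal way, the largest hook length of $\alpha$ is the number of diagonals of $\xi$. This shows that connected $e$-small shapes are skew $e$-cores.

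\subsection{Quiver Hecke algebras}

Let $h$ be an indeterminate of degree $2$. Put $\epsilon_i=h$ if $i=-1\in I$, and $\epsilon_i=0$ otherwise. Let $Q_{ii}=0$ and
\[
Q_{ij}(u,v)=(u-v+\epsilon_i)^{\delta_{j,i+1}}(v-u+\epsilon_j)^{\delta_{i,j+1}}\qquad(i\neq j).
\]
The $\Z[h]$-algebra $R_n=R_{n,e}$ has generators $e(\bi)$ for $\bi\in I^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. It has the usual grading and the usual idempotent and commutation relations \cite{KL,Rouquier}, together with
\begin{gather*}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\qquad \psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e(\bi).
\end{gather*}
At $h=0$ this is the quiver Hecke algebra of type $A^{(1)}_{e-1}$, whose cyclotomic quotient is denoted $R_n^\Lambda$. Modules are left modules, free of finite rank over the coefficient ring in use. A bar denotes reduction modulo $h$. We write $R$ for $R_n$ when $n$ is clear, and put $A=\Q[h]$ and $K=\Q(h)$.

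The symbol $\circ$ always denotes the induction product. Thus $N\circ M=\bigoplus_w\psi_w(N\boxtimes M)$, where $w$ runs over minimal coset representatives. Projecting to the summand for the longest $w$ gives a map $\pr\colon N\circ M\to M\boxtimes N$. If $M$ and $N$ are modules for $R_m$ and $R_n$, then
\begin{equation}\label{E:coind}
N\circ M\xrightarrow{\ \sim\ }\Hom_{R_m\otimes R_n}(R_{m+n},M\boxtimes N),\qquad x\mapsto(a\mapsto\pr(ax)).
\end{equation}
See \cite[Theorem 2.2]{LV}. This isomorphism and the Mackey filtration \cite[Proposition 2.18]{KL} follow from the basis theorem \cite[Theorem 3.7]{Rouquier}, so they hold for the deformed algebra.

\subsection{Specht modules}

The graded Specht module $S^\blam$ is a module for $\bar R_n$ over $\Z$. It has a basis $v_\t=\psi_{w_\t}v_{\t^\blam}$ indexed by $\Std(\blam)$, where $w_\t\t^\blam=\t$ and $\deg v_\t=\deg\t$. We use the following facts.
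\begin{enumerate}
\item[(S1)] The generator $v_{\t^\blam}$ is subject only to these relations: it has the residue sequence $\bi^\blam$ of $\t^\blam$, and it is killed by every $y_r$, by $\psi_r$ when $r,r+1$ share a row of $\t^\blam$, and by the Garnir elements. The Garnir element of a node depends only on its Garnir belt and involves only the strings in that belt \cite[Section 5]{KMR}.
\item[(S2)] $S^\blam$ is $S^{\lambda^{(1)}}\circ\dots\circ S^{\lambda^{(\ell)}}$, shifted up in degree by $\sum_{m<m'}\#\{\text{nodes of $\lambda^{(m)}$ of residue }\kappa_{m'}\}$ \cite[Theorem 8.2]{KMR}.
\item[(S3)] For a partition $\lambda$, the graded dual of $S^\lambda$ twisted by the sign automorphism is the Specht module of the conjugate partition $\lambda'$, with the opposite charge, up to a shift depending only on the block. Its generator is the functional taking the coefficient of $v_{\t_\lambda}$ \cite[Theorems 7.25 and 8.5]{KMR}.
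\item[(S4)] Let $\mathcal A_r$ be the set of addable nodes of $\t^\blam_{\downarrow r}$ which lie below the node containing $r$ and have its residue. Put $y^\blam=e(\bi^\blam)\prod_ry_r^{|\mathcal A_r|}$. The elements $\psi_{w_\s}y^\blam\psi_{w_\t}^*$ form a cellular basis of $R_n^\Lambda$ over $\Z$, with cell modules $S^\blam$ \cite{HM10,EM,KMR}. In particular, a Specht module which is the only one in its block is absolutely simple.
\end{enumerate}

\subsection{Seminormal forms}

The constructions here are those of Hu and Mathas~\cite{HM16} and Evseev and Mathas~\cite{EM}. We include the short arguments in our normalization. For $c\in\Z$ put $x(c)=h\lfloor c/e\rfloor$, and for $c\ne c'$ put
\[
\rho(c,c')=\begin{cases}Q_{cc'}(x(c),x(c'))&\text{if }c\not\equiv c'\pmod e,\\ -(x(c)-x(c'))^{-2}&\text{if }c\equiv c'\pmod e.\end{cases}
\]
This vanishes exactly when $|c-c'|=1$. For a skew shape $\xi$, let $V^\xi$ have $K$-basis $\{f_\t\mid\t\in\Std(\xi)\}$. If $\t$ has contents $c_1,c_2,\dots$ and residues $i_1,i_2,\dots$, let $e(i_1,i_2,\dots)$ fix $f_\t$, and set
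\begin{equation}\label{E:semi}
y_rf_\t=x(c_r)f_\t,\qquad
\psi_rf_\t=\frac{\delta_{i_r,i_{r+1}}}{x(c_{r+1})-x(c_r)}f_\t+
\begin{cases}f_{s_r\t}&\text{if }c_{r+1}<c_r-1,\\ \rho(c_r,c_{r+1})f_{s_r\t}&\text{if }c_{r+1}>c_r+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The first term is omitted when the residues differ. The off-diagonal parts satisfy the ordinary braid relations, because each coefficient depends only on the ordered pair of nodes exchanged. The relations of $R$ follow on expanding. The $f_\t$ have distinct eigenvalues and are linked by non-zero coefficients, so $V^\xi$ is absolutely simple. Its restriction to a parabolic subalgebra is $\bigoplus_\eta V^{\xi\setminus\eta}\boxtimes V^\eta$, over the final subsets $\eta$ of the appropriate size, where $f_{\s|\t}$ corresponds to $f_\s\otimes f_\t$.

We regard a multipartition of $n$ as a skew shape by choosing the charges, within their residue classes, so that $\kappa_m-\kappa_{m+1}>2n$. This is needed for $\ell>1$ only in Proposition~\ref{P:ep}. Let $\{f_\t^*\}$ be the dual basis, and put
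\[
v_\t=\psi_{w_\t}f_{\t^\blam},\qquad u_\t=f^*_{\t_\blam}\psi_{w'_\t},\quad\text{where }w'_\t\t=\t_\blam.
\]
By \eqref{E:semi} and the compatibility of the dominance and Bruhat orders,
\begin{equation}\label{E:tri}
v_\t\in f_\t+\sum_{\s\vartriangleright\t}Kf_\s,\qquad u_\t\in f^*_\t+\sum_{\s\vartriangleleft\t}Kf^*_\s.
\end{equation}

\begin{lem}\label{L:lattice}
The $\Z[h]$-span of the $v_\t$ is a graded $R$-module whose reduction modulo $h$ is $S^\blam$, with its standard basis. The $u_\t$ form a basis of the dual lattice.
\end{lem}

\begin{proof}
Let $H$ be the quotient of $R_n$ by the elements $\prod_{\kappa_m\equiv i_1}(y_1-x(\kappa_m))e(\bi)$. It acts on every $V^\bnu$, and $\bar H=R_n^\Lambda$. Lift $y^\blam$ to $H$ by using the factors $y_r-x(c)$, where $c$ runs over the contents of $\mathcal A_r$. By (S4) and the graded Nakayama lemma, the resulting elements $\psi_{\s\t}=\psi_{w_\s}y^\blam\psi^*_{w_\t}$ span $H$.

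Suppose $y^\blam f_\s\ne0$ and $\s\ne\t^\blam$. The first entry at which $\s$ differs from $\t^\blam$ must lie higher in $\s$, so the shape of $\s$ is lexicographically greater than $\blam$. Thus $y^\blam$ kills $V^\bnu$ for $\bnu<_{\rm lex}\blam$. On $V^\blam$ it is a non-zero multiple of the projection onto $f_{\t^\blam}$. By triangularity, the $\psi_{\s\t}$ of shape $\bnu$ act on $V^\bnu$ by linearly independent operators.

For $a\in R$ write $ay^\blam=\sum c_{\s\t}\psi_{\s\t}$. Acting on the $V^\bnu$ in increasing order shows that no shape $\bnu<_{\rm lex}\blam$ occurs. Acting on $V^\blam$ then gives $af_{\t^\blam}=\sum_\s c_{\s\t^\blam}v_\s$. So the span is stable, and modulo $h$ this formula is the action on the cell module.

Finally, $f^*_{\t_\blam}$ takes the coefficient of $v_{\t_\blam}$, so each $u_\t$ is integral. The matrix $(u_\t(v_\s))$ is unitriangular by \eqref{E:tri}.
\end{proof}

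We write $\tS^\blam$ for the $A$-span of the $v_\t$. It is generated by $f_{\t^\blam}$, and its dual is generated by $f^*_{\t_\blam}$. The vector $f_\t$ has degree $\deg\t$. For the moving shape $\xi$ we give $f_\t\in V^\xi$ the degree $\deg^\circ\t$.

\section{R-matrices}\label{S:R}

\subsection{Intertwiners}

Each $Q_{ij}$ depends only on $u-v$. So for a module $N$ and a scalar or indeterminate $z$, there is a module $N_z$ on which each $y_r$ acts as $y_r+z$. Note that $V^\xi_{jh}=V^{\xi[j]}$.

Let $\varphi_re(\bi)$ be $(\psi_r(y_r-y_{r+1})+1)e(\bi)$ if $i_r=i_{r+1}$, and $\psi_re(\bi)$ otherwise. By \cite[Section 1.3]{KKK} there are homomorphisms
\[
\rr_{M,N}\colon M\circ N\to N\circ M,\qquad m\otimes n\mapsto\varphi_w(n\otimes m),
\]
where $w$ exchanges the two blocks of strings. They are natural in $M$ and $N$, and
\begin{equation}\label{E:hex}
\rr_{M\circ N,L}=(\rr_{M,L}\circ N)(M\circ\rr_{N,L}),\qquad \rr_{L,M\circ N}=(M\circ\rr_{L,N})(\rr_{L,M}\circ N).
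\end{equation}
On $M\boxtimes N$, the composite $\rr_{N,M}\rr_{M,N}$ acts as $\prod Q_{i_ri_s}(y_r,y_s)$, taken over strings $r$ of $M$ and $s$ of $N$ with different residues.

The next lemma is due to Kang, Kashiwara, Kim and Oh \cite[Lemma 3.1]{KKKO}.

\begin{lem}\label{L:rigid}
Let $M_1,M_2,M_3$ be non-zero modules over a field, with $M_2$ simple. Let $X\subseteq M_1\circ M_2$ and $Y\subseteq M_2\circ M_3$ be submodules.
\begin{enumerate}
\item[(a)] If $X\ne0$ and $X\circ M_3\subseteq M_1\circ Y$, then $Y=M_2\circ M_3$.
\item[(b)] If $Y\ne0$ and $M_1\circ Y\subseteq X\circ M_3$, then $X=M_1\circ M_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), write $0\ne x\in X$ as $\sum\psi_wx_w$ with $x_w\in M_1\boxtimes M_2$. Comparing coefficients of $\psi_w$ gives $x_w\otimes M_3\subseteq M_1\boxtimes Y$. So the submodule $\{m\in M_2\mid m\otimes M_3\subseteq Y\}$ is non-zero, and hence equals $M_2$. Part (b) is the mirror image.
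\end{proof}

\subsection{Poles}

Let $\sigma$ and $\xi$ be skew shapes, and let $W=V^\xi_z\circ V^\sigma$ over $K(z)$. This module has a basis $f_\t$ indexed by standard tableaux on the disjoint union of $\xi$ and $\sigma$. The action is \eqref{E:semi}, with $z$ added to the eigenvalues of the nodes of $\xi$, and with $\xi$ regarded as lying far above $\sigma$. Indeed, these formulas define a module, and the natural map to it from $W$ is unitriangular. In particular $W$ is absolutely simple. The map $\pr$ is the coordinate projection onto the $f_{\s|\t}$ with $\s\in\Std(\sigma)$ and $\t\in\Std(\xi)$.

We have $\rr_{V^\sigma,V_z^\xi}(f_\s\otimes f_\t)=\pm q(z)f_{\s|\t}$. Here $q(z)=\prod(z+x(c')-x(c))$ is taken over pairs of nodes of equal residue, of contents $c$ in $\sigma$ and $c'$ in $\xi$. Define the normalized R-matrix by
\[
\RR\colon V^\sigma\circ V^\xi_z\to V^\xi_z\circ V^\sigma,\qquad f_\s\otimes f_\t\mapsto f_{\s|\t}.
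\]
Its poles, relative to the $K[z]$-forms of the two induced modules, lie in $h\Z$. For two equal shapes, the pole order below is the one studied by Nazarov and Tarasov~\cite{NT} for Yangians.

\begin{prop}\label{P:pole}
The pole of $\RR$ at $z=jh$ has order exactly $d(\sigma,\xi[j])$. Moreover, $(\sigma,\xi)\le d(\sigma,\xi)+d(\xi,\sigma)$.
\end{prop}

\begin{proof}
We may assume $j=0$. Let $o(\sigma,\xi)$ be the order of the pole. The normalized R-matrix $\RR'$ in the opposite direction has a pole of order $o(\xi,\sigma)$. The composite $\RR'\RR$ is the scalar $\pm q(z)^{-2}\prod Q$, whose order of vanishing at $0$ is $-(\sigma,\xi)$. Therefore
\begin{equation}\label{E:unit}
(\sigma,\xi)\le o(\sigma,\xi)+o(\xi,\sigma),
\end{equation}
with equality if the leading coefficient of $\RR$ is invertible. It remains to show that $o(\sigma,\xi)=d(\sigma,\xi)$.

For $a\in R$, let $C(a)$ be the operator $w\mapsto\pr(aw)$ on the span of the $f_{\s|\t}$. By \eqref{E:coind}, $o=o(\sigma,\xi)$ is the largest order of a pole of any $C(a)$. Let $w_k$ exchange the last $k$ strings of the first block with the first $k$ strings of the second. The $\psi_{w_k}$ generate $R$ as a bimodule over the parabolic subalgebra, which acts without poles. So $o$ is the largest pole order among the operators $C_k=C(\psi_{w_k})$.

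Let $\eta$ be final in $\sigma$ and $\eta'$ initial in $\xi$, both of size $k$. For $k'\le k$, the operator $C_{k'}$ preserves the summand
\[
V^{\sigma\setminus\eta}\boxtimes V^\eta\boxtimes V_z^{\eta'}\boxtimes V_z^{\xi\setminus\eta'}.
\]
Since \eqref{E:semi} is local, it acts there as the operator $C_{k'}$ of the pair $(\eta,\eta')$. Hence $o\ge o(\eta,\eta')$. If $\eta\simeq\eta'$, then $o(\eta,\eta')\ge\Rank\eta$ by \eqref{E:unit}. Thus $o\ge d(\sigma,\xi)$.

For the converse we may assume $o>0$. Take $k$ minimal such that $C_k$ has a pole of order $o$, and choose a summand $(\eta,\eta')$ on which this order is attained. We now work with this pair, for which $o(\eta,\eta')=o$. Let $J\subset R_{2k}$ be the sub-bimodule generated by the $\psi_{w_{k'}}$ with $k'<k$. Then $z^oC(a)$ vanishes at $z=0$ for $a\in J$. Also
\[
\psi_{w_k}(b\otimes b')\equiv(b'\otimes b)\psi_{w_k}\pmod J\qquad(b,b'\in R_k).
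\]
So the leading coefficient of $C_k$ gives a non-zero homomorphism $V^\eta\boxtimes V^{\eta'}\to V^{\eta'}\boxtimes V^\eta$. Hence $\eta\simeq\eta'$.

The leading coefficient of $\RR$ maps $V^\eta\boxtimes V^{\eta'}$ into $\{w\in V^{\eta'}\circ V^\eta\mid\pr(Jw)=0\}$. This space contains $V^{\eta'}\boxtimes V^\eta$. By \eqref{E:coind} its elements are determined by $\pr(\psi_{w_k}w)$, so it equals $V^{\eta'}\boxtimes V^\eta$. The leading coefficient is therefore induced from an isomorphism of simple modules, and is invertible. Equality in \eqref{E:unit} gives $o=\Rank\eta\le d(\sigma,\xi)$.
\end{proof}

If $\sigma$ is a partition, its initial subsets are partitions, so $d(\zeta,\sigma)\le n_\kappa(\zeta)$ by \eqref{E:chi}. The proposition then gives $\chi(\sigma,\zeta)+d(\sigma,\zeta)\ge0$, and hence
\begin{equation}\label{E:pos}
\omega(\sigma,\zeta)\ge0.
\end{equation}

\subsection{Skew cores}

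In this subsection $\xi=\alpha/\beta$ is a skew $e$-core. The module $\bar L$ below is a determinantial module in the sense of \cite[Section 10]{KKKO18}, where such modules are shown to be real and simple. We need a deformed version of this fact.

\begin{lem}\label{L:core}
Let $\gamma$ be an $e$-core. If two partitions of the same charge as $\gamma$ together contain each residue twice as often as $\gamma$ does, then both equal $\gamma$. Consequently $S^\gamma\circ S^\gamma$ is absolutely simple, and $d(\beta,\xi[j])=0$ for all $j$.
\end{lem}

\begin{proof}
A partition with residue multiplicities $b=(b_i)_{i\in I}$ has $e$-weight $b_\kappa-\mathsf q(b)$, where $\mathsf q(b)=\frac12\sum_i(b_i-b_{i+1})^2$; see \cite{Fayers}. If our two partitions have multiplicities $b$ and $b'$, the parallelogram law shows that their weights sum to $-\frac12\mathsf q(b-b')$. So both weights are zero and $b-b'$ is constant. Comparing the weights gives $b=b'$. A core is the only partition with its residue multiplicities, so both partitions are $\gamma$.

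Simplicity follows from (S2) and (S4). For the last claim, let $\eta$ be final in $\beta$ and $\eta'$ initial in $\xi$, with $\eta\simeq\eta'[j]$. Applying the first claim to $\beta\setminus\eta$ and $\beta\cup\eta'$ gives $\eta=\varnothing$.
\end{proof}

Since $S^\beta$ is absolutely simple, $A\otimes R\to\End_A(\tS^\beta)$ is onto by the graded Nakayama lemma. Consider the direct summand of $\tS^\alpha$ on which the first $|\beta|$ residues are those of $\beta$, in some order. It is a lattice in $V^\beta\boxtimes V^\xi$ stable under $\End_A(\tS^\beta)$. It therefore equals $\tS^\beta\boxtimes L$ for a graded $R$-stable $A$-lattice $L\subset V^\xi$. The lattice attached to $\xi[j]$ is $L_{jh}$. As $S^\alpha$ is simple,
\begin{equation}\label{E:gen}
f_{\t^\beta}\otimes L\ \text{ generates }\tS^\alpha,\qquad f^*_{\t_\beta}\otimes L^*\ \text{ generates }(\tS^\alpha)^*.
\end{equation}

\begin{lem}\label{L:real}
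There is an isomorphism $\Omega(z)\colon L\circ L_z\to L_z\circ L$ over $A[z]$ which is a $K(z)$-multiple of $\rr_{L,L_z}$ and satisfies $\Omega(0)=\mathrm{id}$. The module $\bar L$ is simple.
\end{lem}

\begin{proof}
For $\gamma\in\{\alpha,\beta\}$ put $N^\gamma=\tS^\gamma\circ\tS^\gamma_z$ and $N'^\gamma=\tS^\gamma_z\circ\tS^\gamma$. By Lemma~\ref{L:core} and the graded Nakayama lemma, $A[z]\otimes R\to\End_{A[z]}(N^\gamma)$ is onto. The two modules are isomorphic over $K(z)$, so $N'^\gamma$ is also a module for this matrix algebra. It is therefore the tensor product of $N^\gamma$ with a graded projective $A[z]$-module of rank one, and such a module is free. We obtain an isomorphism $\Omega^\gamma\colon N^\gamma\to N'^\gamma$. At $z=0$ it is an automorphism commuting with a full matrix algebra, so we may take it to be the identity there.

Restrict $N^\alpha$ to the summand on which the first $2|\beta|$ residues are those of two copies of $\beta$. By Lemma~\ref{L:core} only one Mackey layer is non-zero, so this summand is $N^\beta\boxtimes(L\circ L_z)$. For $N'^\alpha$ we get $N'^\beta\boxtimes(L_z\circ L)$, and the two identifications agree at $z=0$. The restriction of $\Omega^\alpha$ must have the form $\Omega^\beta\boxtimes\Omega$, which defines $\Omega$. It is a multiple of $\rr_{L,L_z}$ because both modules are absolutely simple over $K(z)$.

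Write $\rr_{L,L_z}=p(z)\Omega(z)$. Applying $\pr$ shows that $p\in A[z]$ divides the monic polynomial $q$, so $\bar p\ne0$. By naturality, $\bar\Omega(z)$ maps $Y\circ\bar L_z$ into $\bar L_z\circ Y$ for every submodule $Y\subseteq\bar L$. At $z=0$ this gives $Y\boxtimes\bar L\subseteq\bar L\boxtimes Y$, so $Y$ is $0$ or $\bar L$.
\end{proof}

For $c\in h\Z$, shifting $\Omega(z-c)$ gives an isomorphism $\Omega_c(z)\colon L_c\circ L_z\to L_z\circ L_c$ with $\Omega_c(c)=\mathrm{id}$.

Now let $\sigma$ be any partition, and put
\[
g(z)=\prod_{j\in\Z}(z-jh)^{d(\sigma,\xi[j])},\qquad P(z)=g(z)\RR.
\]
By Proposition~\ref{P:pole}, $P$ has no poles and $P(c)\ne0$ for all $c\in h\Z$. Up to sign, $P$ is $\rr_{\tS^\sigma,L_z}$ divided by a monic polynomial in $A[z]$. So it is a homomorphism $\tS^\sigma\circ L_z\to L_z\circ\tS^\sigma$ over $A[z]$. Write $\bar P$ for its value at $h=z=0$.

Part (a) of the next result, with its proof, is \cite[Theorem 3.2]{KKKO}. Part (b) is the key step of this paper. Kashiwara and Park \cite[Theorem 2.13]{KP} prove a related statement for affinizations of two simple modules, but here $S^\sigma$ need not be simple.

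\begin{prop}\label{P:nonzero}
\begin{enumerate}
\item[(a)] Over $K$, for each $c\in h\Z$, the kernel of $P(c)$ is the unique maximal submodule of its source, and its image is the unique simple submodule of its target.
\item[(b)] $\bar P\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a triple $(M,P,P')$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item $M$ is a module over $A$ such that $K\otimes M$ is simple.
\item $P\colon M\circ L_z\to L_z\circ M$ and $P'\colon L_z\circ M\to M\circ L_z$ are defined over $A[z]$, and are $K(z)$-multiples of the corresponding maps $\rr$.
\item $P(c)\ne0$ for all $c\in h\Z$.
\item $P'P=E(z)\,\mathrm{id}$, where $E$ is a non-zero rational multiple of a product of factors $z-c$ with $c\in h\Z$.
\end{itemize}
The triple $(\tS^\sigma,P,\rr_{L_z,\tS^\sigma})$ is admissible. We prove (a) and (b) for all admissible triples. For $c\in h\Z$ put $N=M\circ L_c$ and
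\[
P_N=(P(z)\circ L_c)(M\circ\Omega_c(z)),\qquad P_N'=(M\circ\Omega_c(z)^{-1})(P'(z)\circ L_c).
\]
By \eqref{E:hex} these are multiples of $\rr_{N,L_z}$ and $\rr_{L_z,N}$. So they respect submodules of $K\otimes N$ and descend to $A$-free quotients of $N$.

(a) Work over $K$. For a submodule $Y\subseteq N$, the map $P_N(c)=P(c)\circ L_c$ sends $Y\circ L_c$ into $L_c\circ Y$. By Lemma~\ref{L:rigid}(a), either $P(c)Y=0$ or $Y=N$. This proves the claim about the kernel.

Next let $0\ne X\subseteq L_c\circ M$ be a submodule. The map $(\Omega_c(z)\circ M)(L_c\circ P(z))$ is a multiple of $\rr_{L_c\circ M,L_z}$. At $z=c$ this shows that $L_c\circ P(c)$ sends $X\circ L_c$ into $L_c\circ X$. Thus $X\circ L_c\subseteq L_c\circ P(c)^{-1}X$, and Lemma~\ref{L:rigid}(a) gives $\im P(c)\subseteq X$.

(b) We use induction on the degree of $E$ in $z$. If $E$ is constant then $P$ is invertible, so $\bar P\ne0$. Otherwise choose a root $c$ of $E$, and let $X=\im P(c)\subseteq L_c\circ M$. This is an $A$-free quotient of $N$, and $K\otimes X$ is simple by (a). The maps $P_N$ and $P_N'$ descend to maps $P_X$ and $P_X'$ with $P'_XP_X=E$.

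For $c'\in h\Z$ we claim that $P_X(c')\ne0$. Since $\Omega_c(c')$ is invertible, it suffices to show that
\[
(L_{c'}\circ P(c))\,(P(c')\circ L_c)\ne0.
\]
If this map were zero, we would have $\im P(c')\circ L_c\subseteq L_{c'}\circ\ker P(c)$, contradicting Lemma~\ref{L:rigid}(a).

On the other hand, $P'_X(c)=0$, because
\[
(P(c)\circ L_c)\,P'_N(c)=(P(c)P'(c))\circ L_c=E(c)\,\mathrm{id}=0.
\]
So $(X,P_X,P'_X/(z-c))$ is admissible, with polynomial $E/(z-c)$. By induction $\bar P_X\ne0$. But if $\bar P$ were zero, then $\bar P_N$ and $\bar P_X$ would be zero too.
\end{proof}

\section{Change of rings}\label{S:Change}

\begin{lem}\label{L:spec}
Let $\Bbbk$ be a field, and let $X,Y$ be graded $R$-modules over $\Bbbk[h]$. The space $\Hom(X,Y)$ has the same dimension when computed over $\Bbbk(h)$ as when computed at $h=1$. Its dimension at $h=0$ is at least as large.
\end{lem}

\begin{proof}
Each of these spaces is the kernel of a specialization of one homogeneous matrix over $\Bbbk[h]$. Rescaling rows and columns by powers of $h$ shows that its rank over $\Bbbk(h)$ equals its rank at $h=1$. The rank can only drop at $h=0$.
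\end{proof}

The next argument is a seminormal version of Webster's unfurling~\cite{Webster}. It does not use Hecke algebras, so it also applies when $p$ divides $e$.

\begin{prop}\label{P:ep}
Over a field of characteristic $p>0$, for any multicharge in $\Z^\ell$ and any $\blam,\bmu\vdash_\ell n$,
\[
\dim\Hom_{\bar R_{n,e}}(S^\blam,S^\bmu)\ge\dim\Hom_{\bar R_{n,ep}}(S^\blam,S^\bmu).
\]
\end{prop}

\begin{proof}
Use \eqref{E:semi} to let $R_{n,e}$ with $h=1$, and $R_{n,ep}$ with $h=p$, act on the rational span of the seminormal bases of $\blam$ and $\bmu$. Primes refer to the second action. Let $\mathcal B$ and $\mathcal B'$ be the resulting algebras of operators over $\Z_{(p)}$. We show that they coincide after rescaling the $f_\t$ by units.

Here $x(c)=\lfloor c/e\rfloor$ and $x'(c)=p\lfloor c/ep\rfloor$, so $x-x'$ depends only on $c$ modulo $ep$. Conversely, $c$ modulo $ep$ is determined by $c$ modulo $e$ and $x(c)$ modulo $p$. By the Chinese remainder theorem, the idempotents $e'(\mathbf j)$ are polynomials in the $e(\bi)$ and $y_r$ over $\Z_{(p)}$. So the idempotents and the $y_r$ generate the same diagonal algebra $\mathcal D$ in both actions. An element of $\mathcal D$ with unit eigenvalues is invertible in $\mathcal D$.

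If $c_r\equiv c_{r+1}\pmod{ep}$, then $\psi_r$ and $\psi_r'$ agree on $f_\t$. Otherwise the diagonal term of $\psi_r$, if present, is a unit. In this case each linear factor of $Q_{cc'}(x(c),x(c'))$ has the form $(c+1-c')/e$ or $(c'+1-c)/e$, and it is either a factor of $\rho'$ or a unit. Hence $\rho'=u\rho$. For fixed classes of $c,c'$ modulo $ep$, the function $u(c,c')$ is, up to sign, a product of unit-valued linear polynomials in $x(c),x(c')$ and their inverses.

Modify $\psi_r$ as follows. Delete the unit diagonal terms. Then multiply the coefficient of $f_{s_r\t}$ by $u(c_r,c_{r+1})$ whenever the least non-negative residue of $c_r$ modulo $ep$ exceeds that of $c_{r+1}$. Both changes are made by elements of $\mathcal D$, so the new operators generate $\mathcal B$ together with $\mathcal D$. They agree with the $\psi'_r$, except that for certain pairs of nodes the factor $u$ occurs in the first case of \eqref{E:semi} instead of the second. To correct this, multiply $f_\t$ by the product of $u$ over those of these pairs whose order in $\t$ is opposite to their order in the row-reading tableau.

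The lattices generated by $f_{\t^\blam}$, and by $f_{\t^\bmu}$, are thus the same for the two actions. Reduce them modulo $p$. By Lemma~\ref{L:lattice}, the second action gives the Specht modules for $ep$, and the first gives the deformed Specht modules for $e$ at $h=1$. Now apply Lemma~\ref{L:spec}.
\end{proof}

\section{Moving from the first column to the first row}\label{S:Extreme}

In this section $\ell=1$ and $\xi=\alpha/\beta$ is a skew $e$-core. Suppose that $\lambda=\sigma\sqcup\xi$ and $\sigma$ are partitions. The summand $V^\sigma\boxtimes V^\xi$ of the restriction of $V^\lambda$ gives non-zero maps
\[
V^\sigma\circ V^\xi\xrightarrow{\ \pi\ }V^\lambda\xrightarrow{\ \iota\ }V^\xi\circ V^\sigma.
\]
Here $\pi(f_\s\otimes f_\t)=f_{\s|\t}$, and $\iota$ corresponds under \eqref{E:coind} to the projection onto that summand. By \eqref{E:deg}, $\pi$ has degree $\sum_{j<0}\chi(\sigma,\xi[j])$.

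\begin{lem}\label{L:ends}
\begin{enumerate}
\item[(a)] If $\xi$ meets the first column of $\lambda$, then $\pi(\tS^\sigma\circ L)=\tS^\lambda$, and $d(\sigma,\xi[j])=0$ for $j\le0$.
\item[(b)] If $\xi$ meets the first row of $\lambda$, then $\iota^{-1}(L\circ\tS^\sigma)=\tS^\lambda$, and $d(\sigma,\xi[j])=0$ for $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\tau$ consist of the rows above $\xi$. The remaining rows of $\lambda$ and $\sigma$ form $\alpha$ and $\beta$. So $\t^\lambda=\t^\tau|\t^\alpha$ and $\t^\sigma=\t^\tau|\t^\beta$. By \eqref{E:gen}, applied to the last $|\alpha|$ strings, $\pi(f_{\t^\sigma}\otimes L)$ generates the same module as $f_{\t^\lambda}$.

A final subset of $\sigma$ that meets $\tau$ contains the last node of a row of $\tau$, whose content exceeds every content of $\xi$. So for $j\le0$ we have $d(\sigma,\xi[j])=d(\beta,\xi[j])$, which is zero by Lemma~\ref{L:core}.

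(b) Let $\tau$ consist of the columns to the left of $\xi$, so that $\t_\lambda=\t_\tau|\t_\alpha$ and $\t_\sigma=\t_\tau|\t_\beta$. By \eqref{E:coind}, the dual of $L\circ\tS^\sigma$ is generated by the functionals $(f^*_{\t_\sigma}\otimes l^*)\pr$ with $l^*\in L^*$. Their pullbacks under $\iota$ are $f^*_{\t_\tau}\otimes f^*_{\t_\beta}\otimes l^*$. By \eqref{E:gen} these generate the same module as $f^*_{\t_\lambda}$, namely $(\tS^\lambda)^*$. This proves the first claim, and the second follows as in (a).
\end{proof}

For $\xi$ in any position, put $d_\pm=\sum_{\pm j>0}d(\sigma,\xi[j])$ and
\[
G=h^{d_-}\pi,\qquad F=h^{d_+}\iota.
\]
By Proposition~\ref{P:nonzero}(a), $P(0)$ is a scalar multiple of $\iota\pi$. Applying $\pr$ on generators gives
\begin{equation}\label{E:factor}
P(0)=g(0)\,\iota\pi.
\end{equation}
By Lemma~\ref{L:ends}, up to non-zero rational factors, $P(0)=F\pi$ in case (a) and $P(0)=\iota G$ in case (b).

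\begin{lem}\label{L:FG}
The maps $G$ and $F$ restrict to $G\colon\tS^\sigma\circ L\to\tS^\lambda$ and $F\colon\tS^\lambda\to L\circ\tS^\sigma$, and both are non-zero modulo $h$.
\end{lem}

\begin{proof}
If $\xi$ meets the first row, the claim for $G$ follows from \eqref{E:factor}, Lemma~\ref{L:ends}(b) and $\bar P\ne0$. In general, delete the rows $\tau$ above $\xi$ to obtain $\lambda^-$, $\sigma^-$ and a map $G^-$. This does not change $d_-$, by the argument of Lemma~\ref{L:ends}(a). On generators,
\[
G(f_{\t^\sigma}\otimes l)=f_{\t^\tau}\otimes G^-(f_{\t^{\sigma^-}}\otimes l).
\]
Since $f_{\t^\tau}\otimes\tS^{\lambda^-}$ is spanned by a subset of the basis $\{v_\t\}$, the claim follows.

If $\xi$ meets the first column, the claim for $F$ follows in the same way from Lemma~\ref{L:ends}(a). In general, delete the columns $\tau$ to the left of $\xi$, which does not change $d_+$. The pullbacks under $F$ of the generating functionals are $f^*_{\t_\tau}$ tensored with the corresponding pullbacks under $F^-$. The lattice $f^*_{\t_\tau}\otimes(\tS^{\lambda^-})^*$ is spanned by a subset of the basis $\{u_\t\}$, and again the claim follows.
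\end{proof}

Call a homomorphism $\theta\colon S^\lambda\to S^\mu$ \emph{row-dominated} if $\theta(v_{\t^\lambda})$ is a combination of vectors $v_\s$ for which $1,\dots,\lambda_1$ lie in the first row of $\s$. This is the first-row part of the notion of a dominated homomorphism of Fayers and Speyer~\cite{FS}.

\begin{prop}\label{P:extreme}
Let $\lambda=\sigma\sqcup\xi$ and $\mu=\sigma\sqcup\xi[k]$ be partitions, with $k>0$. Suppose that $\xi$ meets the first column of $\lambda$ and $\xi[k]$ meets the first row of $\mu$. Then over $\Q$ there is a non-zero row-dominated homomorphism $\theta\colon S^\lambda\to S^\mu$ of degree
\[
\Rank\xi+\sum_{0<j<k}\omega(\sigma,\xi[j]).
\]
\end{prop}

\begin{proof}
We use subscripts to distinguish the maps attached to $\lambda$ and to $\mu$. Up to non-zero rational factors, $P(0)=F_\lambda\pi_\lambda$ and $P(kh)=\iota_\mu G_\mu$. These two maps have the same reduction $\bar P$, so
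\[
\bar F_\lambda\bar\pi_\lambda\ \text{ and }\ \bar\iota_\mu\bar G_\mu\quad\text{are proportional and non-zero.}
\]
By Lemma~\ref{L:ends}, $\bar\pi_\lambda$ is surjective and $\bar\iota_\mu$ is injective. Hence $\bar G_\mu=\theta\bar\pi_\lambda$ for a non-zero homomorphism $\theta\colon S^\lambda\to S^\mu$. Its degree is
\[
\deg G_\mu-\deg\pi_\lambda=\sum_{j<k}\omega(\sigma,\xi[j])-\sum_{j<0}\chi(\sigma,\xi[j]).
\]
This is the stated number, because $d(\sigma,\xi[j])=0$ for $j\le0$ and $\chi(\sigma,\xi)=\Rank\xi$.

The shape $\xi$ does not meet the first row of $\lambda$. So the proof of Lemma~\ref{L:ends}(a) gives $f_{\t^\lambda}=\pi_\lambda(w)$, where $w$ is obtained from $f_{\t^\sigma}\otimes L$ by acting only on strings beyond $\lambda_1$. Identify $\bar L$ with $\overline{L_{kh}}$. Then $\theta(v_{\t^\lambda})$ is the reduction of an element of $\tS^\mu$ obtained from $G_\mu(f_{\t^\sigma}\otimes L_{kh})$ by acting on those same strings. This element is a combination of vectors $f_\s$ having $1,\dots,\lambda_1$ in the first row. Such tableaux form an upward closed set, so by \eqref{E:tri} it is a combination of the corresponding $v_\s$.
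\end{proof}

\section{Moving skew cores}\label{S:Main}

Let $(\blam,\bmu)$ be a Carter--Payne pair of shape $\xi$, and define $k\in\Z$ by $\mu^*\simeq\xi[k]$. We think of a pair $(m,j)$ as the position of $\xi[j]$ in component $m$. Write $(m,j)\prec(m',j')$ if $m<m'$, or if $m=m'$ and $j>j'$. The shape moves from position $(m_1,0)$ to the earlier position $(m_0,k)$.

\begin{thm}\label{T:Main}
Suppose that $\xi$ is a skew $e$-core. Then there is a homomorphism $S^\blam\to S^\bmu$, defined over $\Z$ and non-zero over every field, of degree
\[
\Delta=\Rank\xi+\sum_{(m_0,k)\prec(m,j)\prec(m_1,0)}\omega(\sigma^{(m)},\xi[j]).
\]
Moreover, $\Delta\ge\Rank\xi>0$.
\end{thm}

Only finitely many terms of the sum are non-zero. To compare with \cite[Theorem 6.1]{FC}, let $\xi$ be $e$-small and put $\bnu=\blam\cup\bmu$. Distinct translates of $\xi$ then have no equal or adjacent contents, so $\bsig$ may be replaced by $\bnu$ in the sum. Also $\chi(\nu^{(m_1)},\xi)=-\Rank\xi$. Therefore $\Delta=a-b+2d$, where $a$ and $b$ are the weighted counts of addable and removable nodes used there, and
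\[
d=\Rank\xi+\sum_{(m_0,k)\prec(m,j)\prec(m_1,0)}d(\nu^{(m)},\xi[j]).
\]
For partition shapes this is the integer $d$ of \cite{FC}. For skew shapes it is its analogue with the generalized Durfee rank, as predicted there. Thus Theorem~\ref{T:Main} proves \cite[Conjecture 6.11]{FC}.

\begin{eg}
Let $e=4$, $\lambda=(5,4,4,3,2,2)$ and $\mu=(6,6,4,3,1)$, with charge $0$. Here $\sigma=(5,4,4,3,1)$, and the shape is $(2,2)/(1)$, of rank $1$. The only intermediate translate has contents $-1,0,1$, and for it $\chi=-1$. The two removable nodes of $\sigma$ of contents $\pm1$ give $d=2$. So $\Delta=1+3=4$.

Now let $e=2$, $\lambda=(3,3,3,3,2,1)$ and $\mu=(6,5,4)$. Here $\sigma=(3,3,3)$, and the shape is the $2$-core $(3,2,1)$, which has rank $2$ and is not $2$-small. There are two intermediate translates, each with $\chi=0$ and $d=1$. So $\Delta=6$.
\end{eg}

We need one more lemma. It is a special case of the graded row and column removal theorems of~\cite{FS}, and we prove it in the form we use.

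\begin{lem}\label{L:removal}
Let $\theta\colon S^\lambda\to S^\mu$ be a non-zero homogeneous row-dominated homomorphism over $\Q$, where $\lambda$ and $\mu$ are partitions. Then there are non-zero row-dominated homomorphisms of the same degree
\begin{enumerate}
\item[(a)] $S^{\mu'}\to S^{\lambda'}$;
\item[(b)] $S^{\lambda^+}\to S^{\mu^+}$, where $\lambda^+$ and $\mu^+$ are obtained by adding a first row of any length $N\ge\mu_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take the dual of $\theta$, using (S3). The image of the generator is the functional $u_{\t_\mu}\theta$. We must show that it is a combination of those $u_\t$ for which $1,\dots,\mu'_1$ lie in the first column of $\t$. By \eqref{E:tri}, this is equivalent to
\[
u_{\t_\mu}(\theta(v_\t))=0\qquad\text{for all $\t\in\Std(\lambda)$ with }r:=\t(1,2)\le\mu'_1.
\]
These tableaux form an upward closed set, so we may choose their reduced words freely. If $r>2$, we may take $v_\t=\psi_{r-1}v_{s_{r-1}\t}$. Then $u_{\t_\mu}\psi_{r-1}=0$, because $r-1$ and $r$ lie in the first column of $\t_\mu$.

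If $r=2$, then $v_\t$ is obtained from $v_{\t^\lambda}$ by acting on the strings $3,\dots,n$. These strings preserve the span of the $v_\s$ with $\s(1,2)=2$, and this span contains $\theta(v_{\t^\lambda})$. The functional $u_{\t_\mu}$ vanishes on it, since $\mu_1'\ge2$.

(b) The vectors $v_\s\in S^{\mu^+}$ with first row $1,\dots,N$ span a copy of $S^{(N)}\boxtimes S^\mu$. Let $w$ be the element $v_{\t^{(N)}}\otimes\theta(v_{\t^\lambda})$ of this copy. It satisfies all the relations (S1) for $\lambda^+$, except possibly the Garnir relations at the nodes $(1,j)$ with $j\le\lambda_1$. Each of these involves only the first $N+\lambda_1$ strings, and is also a relation for $\mu^+$. Since $\theta$ is row-dominated, $w$ is obtained from $v_{\t^{\mu^+}}$ by acting only on later strings. So $w$ satisfies these relations too.

The resulting map is non-zero and row-dominated. Its degree is that of $\theta$, because the new row adds $\lfloor N/e\rfloor$ to the degrees of both generators.
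\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
The inequality follows from \eqref{E:pos}. It suffices to find a non-zero map of degree $\Delta$ over $\Q$. A suitable multiple of it is then defined over $\Z$ and divisible by no prime.

Suppose first that $m_0=m_1$. By (S2) and exactness of induction, we may assume $\ell=1$. The rows above $\mu^*$ and the columns to the left of $\lambda^*$ are common to $\lambda$ and $\mu$. Deleting them gives a pair to which Proposition~\ref{P:extreme} applies.

The deletion does not change $\omega(\sigma,\xi[j])$ for $0<j<k$. Indeed, the contents of $\xi[j]$ lie between the least content of $\lambda^*$ and the greatest content of $\mu^*$. The addable and removable nodes of $\sigma$ with contents in this range are unaffected. So are the final subsets with contents in this range, as in Lemma~\ref{L:ends}.

Now restore the columns one at a time, by applying parts (a), (b) and (a) of Lemma~\ref{L:removal} in turn. Then restore the rows by part (b). This gives the required map.

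Suppose next that $m_0<m_1$. By (S2) we may ignore the components before $m_0$ and after $m_1$. Lemma~\ref{L:FG} and Proposition~\ref{P:nonzero} give non-zero maps
\begin{gather*}
\bar F\colon S^{\lambda^{(m_1)}}\to\bar L\circ S^{\sigma^{(m_1)}},\qquad
\bar G\colon S^{\sigma^{(m_0)}}\circ\bar L\to S^{\mu^{(m_0)}},\\
\bar P_m\colon S^{\sigma^{(m)}}\circ\bar L\to\bar L\circ S^{\sigma^{(m)}}\qquad(m_0<m<m_1).
\end{gather*}
Applying $\bar F$, then $\bar P_{m_1-1},\dots,\bar P_{m_0+1}$, and finally $\bar G$ gives a homomorphism $S^\blam\to S^\bmu$.

To see that it is non-zero, let $f\colon Y\to\bar L\circ N$ and $f'\colon M\circ\bar L\to Z$ be non-zero. If $(f'\circ N)(M\circ f)=0$, then $M\circ\im f\subseteq\ker f'\circ N$. This contradicts Lemma~\ref{L:rigid}(b), because $\bar L$ is simple. Non-vanishing follows by induction on the number of maps.

It remains to add up the degrees. Let $N_m$ be the number of nodes of $\xi$ of residue $\kappa_m$. By \eqref{E:chi}, the map $\pr\colon L\circ\tS^{\sigma^{(m)}}\to\tS^{\sigma^{(m)}}\boxtimes L$ has degree
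\[
\sum_j(\sigma^{(m)},\xi[j])=N_m-\sum_j\chi(\sigma^{(m)},\xi[j]).
\]
Together with \eqref{E:deg}, this gives
\begin{align*}
\deg\bar F&=\Rank\xi+\sum_{j>0}\omega(\sigma^{(m_1)},\xi[j])-N_{m_1},\\
\deg\bar P_m&=\sum_j\omega(\sigma^{(m)},\xi[j])-N_m,\qquad
\deg\bar G=\sum_{j<k}\omega(\sigma^{(m_0)},\xi[j]).
\end{align*}
The shifts in (S2) contribute a further $\sum_{m_0<m\le m_1}N_m$. The total is $\Delta$.
\end{proof}

This also proves Theorem~\ref{T:Intro}.

\begin{proof}[Proof of Theorem~\ref{T:Any}]
(a) Changing $\kappa_{m_0}$ by a multiple of $e$ does not affect the Specht modules. So we may assume that $\lambda^*$ and $\mu^*$ have the same contents. Over $K$ there are then non-zero maps
\[
V^{\lambda^{(m_1)}}\to V^\xi\circ V^{\sigma^{(m_1)}},\qquad
V^{\sigma^{(m)}}\circ V^\xi\to V^\xi\circ V^{\sigma^{(m)}},\qquad
V^{\sigma^{(m_0)}}\circ V^\xi\to V^{\mu^{(m_0)}}.
\]
These are $\iota$, the leading coefficient of $\RR$ at $z=0$, and $\pi$, and their definitions make sense for every skew shape. Since $V^\xi$ is simple, their composite is non-zero by Lemma~\ref{L:rigid}(b), exactly as above.

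Apply Lemma~\ref{L:spec} to $\tS^{\lambda^{(1)}}\circ\dots\circ\tS^{\lambda^{(\ell)}}$ and $\tS^{\mu^{(1)}}\circ\dots\circ\tS^{\mu^{(\ell)}}$. By (S2) we get a non-zero map $S^\blam\to S^\bmu$ over $\Q$. Rescaling it gives a map over $\Z$ which is non-zero over every field.

(b) Since $ep^s$ divides $D$, the pair is a Carter--Payne pair for the quantum characteristic $ep^s$. Theorem~\ref{T:Main} gives a non-zero homomorphism for $ep^s$ in characteristic $p$. Now apply Proposition~\ref{P:ep} $s$ times.
\end{proof}

\begin{rem}
The example of a row in the introduction shows that some condition on $\xi$ is needed when $m_0=m_1$. We do not claim that being a skew $e$-core is necessary in general. Determining exactly which skew shapes can be moved within every partition in characteristic zero remains open.
\end{rem}

\end{document}
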